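\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the noise sensitivity threshold\\ for the top eigenvector of a Wigner matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bordenave, Lugosi, and Zhivotovskiy proved that the top eigenvector of an $N\times N$ Wigner matrix decorrelates when $k\gg N^{5/3}$ random entries are resampled, and that it barely moves while $k\le N^{5/3}(\log N)^{-c\log\log N}$. We give a short proof of both statements under the original hypotheses. In place of the eigenvector we follow the positive part of the matrix, shifted to a level just below the spectral edge. One deterministic estimate, which needs no spectral gap, controls the effect of a single entry on this positive part. Sensitivity then follows from Bessel's inequality and stability from the Efron--Stein inequality.
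\end{abstract}

\section{Introduction}

This note concerns the response of the top eigenvector of a random matrix when some of the entries are redrawn. By a \emph{Wigner matrix} we mean a real symmetric $N\times N$ matrix $X$ whose entries $X_{i,j}$, $i\le j$, are independent, centered, and satisfy
\[
\E X_{i,j}^2=1 \quad (i<j),\qquad \E X_{i,i}^2=\sigma_0^2,\qquad \E\exp(|X_{i,j}|^\delta)\le 1/\delta \quad (i\le j).
\]
The constants $\delta>0$ and $\sigma_0\ge0$ stay fixed as $N\to\infty$. The law of $X_{i,j}$ may depend on $i$, $j$, and $N$.

Bordenave, Lugosi, and Zhivotovskiy \cite{BLZ} showed that the top eigenvector of $X$ passes from stability to complete decorrelation when about $N^{5/3}$ entries have been resampled. Our aim is to derive both sides of this transition from one elementary perturbation bound.

\subsection*{Related work and proof technique}

The study of noise sensitivity goes back to Benjamini, Kalai, and Schramm \cite{BKS}. Chatterjee \cite{Cha09,Cha14} related it to unusually small variance. He treated the top eigenvector of a Gaussian matrix under the Ornstein--Uhlenbeck flow, and he proved a decorrelation inequality for gradients under resampling \cite[Theorem 7.7]{Cha14}, whose error term involves uniform bounds on the first two derivatives.

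The two halves of \cite{BLZ} have separate proofs. Sensitivity is obtained from a variance formula and two monotonicity lemmas, applied to the top eigenvalue. This requires the sharp order of the variance of that eigenvalue, and a perturbation bound for its eigenvector that rests on a polynomial tail estimate for small gaps. Stability is obtained by expanding the resolvent into forward and backward martingales, and then recovering first the eigenvalues and then the eigenvector. The method was adapted to sparse matrices in \cite{Lee,BL} and to sample covariance matrices in \cite{Wang}. Zhu and Kunisky \cite{ZK} recently gave another proof of the sensitivity half, for sub-Gaussian entries with densities. It extends to all eigenvectors, to variance profiles, and to block resampling. They differentiate individual eigenvalues, so they too need variance bounds and spacing estimates.

Much of the work in these proofs arises because an eigenvector is a singular function of the matrix. We use instead the positive part
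\[
F(X)=\bigl(N^{1/6}(X-2\sqrt N I)+MI\bigr)_+ ,
\]
where $M$ is a large constant. This is a Lipschitz function of $X$, whatever the gaps are, and it has the same top eigenvector as $X$ unless it vanishes. It is also positive semidefinite and proportional to the gradient of a \emph{bounded} function, so there is no variance to estimate. The argument uses no resolvent expansion and no quantitative gap estimate. From random matrix theory we quote delocalization, rigidity, and the limit law of the largest eigenvalues. These are standard facts about a single matrix, and all three are also used in \cite{BLZ}.

The remaining tools are classical. The plan of bounding the overlap of two gradients by a variance is Chatterjee's and is followed in \cite{BLZ,ZK}. Lemma \ref{lem:bessel} is a variant of their inequalities. We prove it by orthogonal projection, in the spirit of the variance lower bounds of Wehr and Aizenman \cite{WA}. Lemma \ref{lem:max} combines the Efron--Stein inequality with the dyadic argument of Rademacher and Menshov. Identity \eqref{eq:divided} is the divided difference formula that underlies double operator integrals \cite{BS}, and \eqref{eq:DK} is a weak form of the Davis--Kahan bound \cite{DK}.

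\subsection*{Result}

Call a pair $e=(i,j)$ with $1\le i\le j\le N$ a \emph{position}. There are $n=N(N+1)/2$ of them. Let $X'$ be an independent copy of $X$. For a set $S$ of positions, $X^S$ is the symmetric matrix that agrees with $X'$ on $S$ and with $X$ at all other positions. List the positions as $e_1,\ldots,e_n$ in a uniformly random order, independent of $(X,X')$, and put
\[
S_k=\{e_1,\ldots,e_k\},\qquad X^{[k]}=X^{S_k}.
\]
Let $v$ and $v^{[k]}$ be unit top eigenvectors of $X$ and $X^{[k]}$. Any measurable choice is allowed if the top eigenvalue is multiple. We prove the following two statements, which are Theorems 1 and 2 of \cite{BLZ}.

\begin{theorem}\label{thm:sens}
Let $X$ be a Wigner matrix. If $k/N^{5/3}\to\infty$, then $\E|\inr{v,v^{[k]}}|\to0$.
\end{theorem}

\begin{theorem}\label{thm:stab}
Let $X$ be a Wigner matrix. For some constant $c>0$ and $\eps_N=(\log N)^{-c\log\log N}$,
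\[
\E\max_{1\le k\le\eps_NN^{5/3}}\ \min_{s\in\{-1,1\}}\|v-sv^{[k]}\|_2\to0 .
\]
\end{theorem}

Here is how the exponent $5/3$ appears, up to logarithmic factors. One entry moves $F(X)$ by $N^{-5/6}$ in Frobenius norm, so $k$ entries move it by at most $\sqrt k\,N^{-5/6}$. In the other direction, the gradients of a bounded function at $X$ and $X^{[k]}$ have expected inner product at most of order $N^2/k$. Our gradient has squared norm of order $N^{1/3}$, so the normalized overlap is at most of order $N^{5/3}/k$.

Section \ref{sec:var} states two general inequalities and Section \ref{sec:rm} states the random matrix estimates. Sections \ref{sec:sens} and \ref{sec:stab} prove the two theorems, each followed by the proofs of its lemmas.

\section{Variance and resampling}\label{sec:var}

For matrices, $\inr{A,B}=\sum_{i,j}A_{i,j}B_{i,j}$ and $\|A\|_2$ is the associated Frobenius norm. For both vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute value of an entry. We write $\E_S$ for integration over $(X_e)_{e\in S}$ with the other entries held fixed, and $\cO$ for the set of off-diagonal positions.

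In the first lemma, $g_e$ serves as the partial derivative of $f$ in the entry $X_e$. The lemma says that little of the gradient survives averaging over $k$ random entries.

\begin{lemma}\label{lem:bessel}
Let $f=f(X)$ be real and square integrable, and set $g_e=\E_{\{e\}}[X_ef]$ for $e\in\cO$. For $1\le k\le n$,
\[
\sum_{e\in\cO}\E\bigl[(\E_{S_k}g_e)^2\bigr]\le\frac nk\,\var(f).
\]
\end{lemma}

The second lemma says that the effects of single entries add up at most diffusively.

\begin{lemma}\label{lem:max}
Let $\Phi(X)$ be a square integrable matrix-valued function such that $\E\|\Phi(X)-\Phi(X^{\{e\}})\|_2^2\le\beta^2$ for every position $e$. For $1\le K\le n$,
\[
\E\max_{k\le K}\|\Phi(X)-\Phi(X^{[k]})\|_2\le(1+\log_2K)\sqrt K\,\beta .
\]
\end{lemma}

The proofs are in Sections \ref{sec:pfbessel} and \ref{sec:pfmax}.

\section{Random matrix estimates}\label{sec:rm}

Let $L=(\log N)^{\log\log N}$. For a symmetric matrix with eigenvalues $\lambda_1\ge\cdots\ge\lambda_N$, set $\xi_p=N^{1/6}(\lambda_p-2\sqrt N)$.

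The next two lemmas are quoted results; see Erd\H{o}s, Yau, and Yin \cite{EYY}. We refer to the formulations of Lee and Yin \cite{LY}, which allow any bounded diagonal variance and entries with different laws. Their hypotheses (Definitions 2.1 and 2.4 there) hold for $X/\sqrt N$ with $q=N^{2/5}$.

\begin{lemma}[Delocalization and rigidity]\label{lem:reg}
There is $C_0=C_0(\delta,\sigma_0)\ge1$ such that, with $\ell=L^{C_0}$, the following holds with probability $1-O(N^{-D})$ for every $D>0$. The Wigner matrix $X$ has orthonormal eigenvectors $v_1,\ldots,v_N$, associated with $\lambda_1,\ldots,\lambda_N$, and
\begin{equation}\label{eq:reg}
\|X\|_\infty\le\ell,\qquad \|v_p\|_\infty^2\le\ell/N,\qquad \xi_p\le\ell-p^{2/3}\qquad(1\le p\le N).
\end{equation}
\end{lemma}

The first bound follows from the tail assumption, and the second is \cite[Lemma 3.1(3)]{LY}. For the third, \cite[Lemma 3.1(4)]{LY} gives $|\lambda_p/\sqrt N-\gamma_p|\le L^CN^{-2/3}$, where $[\gamma_p,2]$ has semicircle measure $(p-1)/N$. The semicircle density is at most $\sqrt{2-x}$, so $N^{2/3}(2-\gamma_p)\ge(p-1)^{2/3}\ge p^{2/3}-1$.

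\begin{lemma}[Edge universality]\label{lem:edge}
There are real random variables $\zeta_1>\zeta_2>\cdots$, tending to $-\infty$ almost surely, such that for a Wigner matrix and each fixed $m$, the vector $(\xi_1,\ldots,\xi_m)$ converges in law to $(\zeta_1,\ldots,\zeta_m)$.
\end{lemma}

See \cite[Lemma 3.5 and Remark 3.4]{LY} for the reduction to the Gaussian orthogonal ensemble, and \cite{AGZ,RRV} for the Gaussian limit.

A symmetric matrix satisfying \eqref{eq:reg} will be called \emph{regular}. Fix $M\ge1$ and define
\[
A(X)=N^{1/6}(X-2\sqrt N I)+MI,\qquad F(X)=A(X)_+=\sum_{p=1}^N(\xi_p+M)_+\,v_pv_p^{\mathsf T}.
\]
We write $a\lesssim b$ if $a\le L^Cb$ for all large $N$, where $C$ depends only on $\delta$ and $\sigma_0$. How large $N$ must be may depend on $M$, but $C$ does not. All estimates are uniform in the position $e$. Both theorems rest on the following deterministic lemma, proved in Section \ref{sec:pfone}.

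\begin{lemma}\label{lem:one}
If $X$ and $Y$ are regular and differ in at most one position, then
\[
\|F(X)\|_\infty\lesssim N^{-1},\quad\ \|F(X)-F(Y)\|_2\lesssim N^{-5/6},\quad\ \|F(X)-F(Y)\|_\infty\lesssim N^{-3/2}.
\]
\end{lemma}

We apply it with $Y=X^{\{e\}}$, which has the same law as $X$. By Lemma \ref{lem:reg} and the Cauchy--Schwarz inequality, irregular matrices are negligible: if $\E Z^4$ is bounded by a power of $N$, then for every $D>0$,
\begin{equation}\label{eq:negl}
\E\bigl[Z^2\,;\ X\text{ or }X^{\{e\}}\text{ is not regular}\bigr]=O(N^{-D}).
\end{equation}

\section{Proof of Theorem \ref{thm:sens}}\label{sec:sens}

Set
\[
h(X)=\tfrac12\|F(X)\|_2^2,\qquad f(X)=\exp(-h(X)),\qquad G(X)=f(X)F(X).
\]
Then $0<f\le1$ and $\|G\|_2\le1$. We first show that, for fixed $M$,
\begin{equation}\label{eq:overlap}
\E\inr{G(X),G(X^{[k]})}\le\frac{N^{5/3}}k+o(1).
\end{equation}
To do so we compare the entries of $G$ with the functions $g_e$ of Lemma \ref{lem:bessel}.

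Fix $e\in\cO$ and let $Y=X^{\{e\}}$ and $U=X'_e-X_e$. For every positive semidefinite $B$,
\[
\inr{A(X),B}-\tfrac12\|B\|_2^2\le\inr{F(X),B}-\tfrac12\|B\|_2^2\le h(X),
\]
with equality throughout when $B=F(X)$. Using this at $Y$ with $B=F(X)$, and at $X$ with $B=F(Y)$, we obtain
\begin{equation}\label{eq:convex}
2N^{1/6}\,U\,F(X)_e\ \le\ h(Y)-h(X)\ \le\ 2N^{1/6}\,U\,F(Y)_e .
\end{equation}
Define the remainder $r_e$ by
\begin{equation}\label{eq:taylor}
f(X)-f(Y)=2N^{1/6}\bigl(U\,G(X)_e+r_e\bigr).
\end{equation}
Since $h\ge0$, Taylor's formula shows that $f(X)-f(Y)$ is within $(h(Y)-h(X))^2$ of $f(X)(h(Y)-h(X))$. If $X$ and $Y$ are regular, then $|U|\le2\ell$, and \eqref{eq:convex} and Lemma \ref{lem:one} give
\[
|r_e|\le|U|\,\|F(X)-F(Y)\|_\infty+N^{-1/6}(h(Y)-h(X))^2\lesssim N^{-3/2}+N^{-11/6}.
\]
In all cases $|r_e|\le1+|U|$. Hence $\E r_e^2\lesssim N^{-3}$ by \eqref{eq:negl}.

Now multiply \eqref{eq:taylor} by $X'_e$ and integrate over $X'_e$, which has mean $0$ and variance $1$. The left-hand side becomes $-g_e$, and $X'_eU$ integrates to $1$. Therefore
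\[
G(X)_e=-\frac{g_e}{2N^{1/6}}-\bar r_e,\qquad\text{where }\ \bar r_e=\E[X'_er_e\mid X]\ \text{ and }\ \E\bar r_e^{\,2}\le\E r_e^2\lesssim N^{-3}.
\]
On the diagonal, $\E G(X)_{i,i}^2\lesssim N^{-2}$ by Lemma \ref{lem:one} and \eqref{eq:negl}. Given $S_k$ and the entries outside $S_k$, the matrices $X$ and $X^{[k]}$ are independent and identically distributed. Together with $(a+b)^2\le2a^2+2b^2$ and Jensen's inequality, this gives
\begin{align*}
\E\inr{G(X),G(X^{[k]})}&=\E\|\E_{S_k}G\|_2^2\\
&\le N^{-1/3}\sum_{e\in\cO}\E\bigl[(\E_{S_k}g_e)^2\bigr]+4\sum_{e\in\cO}\E\bar r_e^{\,2}+\sum_{i=1}^N\E G(X)_{i,i}^2 .
\end{align*}
The last two sums are $\lesssim N^{-1}$. By Lemma \ref{lem:bessel} and $\var(f)\le1$, the first term is at most $N^{-1/3}n/k\le N^{5/3}/k$. This proves \eqref{eq:overlap}.

It remains to extract the top eigenvector. Choose orthonormal eigenbases with $v_1=v$ and $v_1^{[k]}=v^{[k]}$, the superscript marking quantities attached to $X^{[k]}$. Then
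\begin{equation}\label{eq:positive}
\inr{G(X),G(X^{[k]})}=f(X)f(X^{[k]})\sum_{p,q}(\xi_p+M)_+(\xi^{[k]}_q+M)_+\inr{v_p,v_q^{[k]}}^2 ,
\end{equation}
and every term is nonnegative. Let $\eps>0$. By Lemma \ref{lem:edge} we can fix $M$, and then $m$, so that for large $N$ the event
\begin{equation}\label{eq:event}
|\xi_1|<M-1,\qquad \xi_m<-M
\end{equation}
has probability at least $1-\eps$. On this event $\xi_1+M\ge1$ and $h(X)\le2mM^2$. With probability at least $1-2\eps$ it occurs for both $X$ and $X^{[k]}$. Keeping only the term $p=q=1$ of \eqref{eq:positive} and using \eqref{eq:overlap}, we get
\[
\E\inr{v,v^{[k]}}^2\le2\eps+\exp(4mM^2)\Bigl(\frac{N^{5/3}}k+o(1)\Bigr).
\]
Letting $N\to\infty$ and then $\eps\to0$ shows that $\E\inr{v,v^{[k]}}^2\to0$, which implies the theorem. \qed

\subsection{Proof of Lemma \ref{lem:bessel}}\label{sec:pfbessel}

Subtracting a constant from $f$ does not change $g_e$, so assume $\E f=0$. For a deterministic set $S$ let $w_e(S)=\E[(\E_Sg_e)^2]$. The variables $X_e$, $e\in S\cap\cO$, are orthonormal with respect to $\E_S$, and $\E_S[X_ef]=\E_Sg_e$ for these $e$. Bessel's inequality gives $\sum_{e\in S\cap\cO}(\E_Sg_e)^2\le\E_S[f^2]$, and hence
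\[
\sum_{e\in S\cap\cO}w_e(S)\le\var(f).
\]
Taking $S=S_k$ and averaging, we find
\[
\frac kn\sum_{e\in\cO}\E[w_e(S_k)\mid e\in S_k]\le\var(f).
\]

To remove the conditioning, note that $w_e(S\cup\{e\})=w_e(S)$, because $g_e$ does not depend on $X_e$. Also, $w_e$ is nonincreasing under inclusion, by Jensen's inequality. Let $T=S_k$ if $e\in S_k$. Otherwise let $T$ be $S_k$ with a uniformly chosen element replaced by $e$. By symmetry, $T$ is uniform among the $k$-sets containing $e$. Since $T\subset S_k\cup\{e\}$,
\[
\E w_e(S_k)\le\E w_e(T)=\E[w_e(S_k)\mid e\in S_k],
\]
and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:one}}\label{sec:pfone}

Let $(a_p,v_p)$ and $(b_q,u_q)$ be the eigenpairs of $A(X)$ and $A(Y)$, with the bases given by regularity. Take $N$ so large that $\ell\ge M$, and put $p_0=(4\ell)^{3/2}$. By \eqref{eq:reg},
\begin{equation}\label{eq:ab}
a_p,b_p\le2\ell\ \text{ for all }p,\qquad a_p,b_p\le-\tfrac12p^{2/3}\ \text{ for }p>p_0 .
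\end{equation}
In particular $\|F(X)\|_\infty\le p_0\cdot2\ell\cdot\ell/N$, which is the first claim.

Expand the difference in the two eigenbases, as $F(X)-F(Y)=\sum_{p,q}D_{pq}\,v_pu_q^{\mathsf T}$. Let
\[
\theta_{pq}=\frac{(a_p)_+-(b_q)_+}{a_p-b_q}\in[0,1],
\]
with $\theta_{pq}=0$ if $a_p=b_q$. Then
\begin{equation}\label{eq:divided}
D_{pq}=\bigl((a_p)_+-(b_q)_+\bigr)\inr{v_p,u_q}=\theta_{pq}\,\inr{v_p,(A(X)-A(Y))u_q}.
\end{equation}
The matrix $A(X)-A(Y)$ has at most two nonzero entries, each bounded by $2\ell N^{1/6}$. Since both bases are delocalized, $|D_{pq}|\le4\ell^2N^{-5/6}\theta_{pq}$.

Consider the pairs with $\max(p,q)=r$. By \eqref{eq:ab}, $\theta_{pq}=0$ unless $\min(p,q)\le p_0$, so at most $2p_0$ of these pairs contribute. Each of them satisfies $\theta_{pq}\le4\ell r^{-2/3}$. Indeed, for $r\le p_0$ this bound is at least $1$. For $r>p_0$ and $\theta_{pq}\ne0$, one of $a_p,b_q$ lies in $(0,2\ell]$ and the other is at most $-\frac12r^{2/3}$. Consequently,
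\begin{align*}
\|F(X)-F(Y)\|_2^2&=\sum_{p,q}D_{pq}^2\lesssim N^{-5/3}\sum_{r=1}^Nr^{-4/3}\lesssim N^{-5/3},\\
\|F(X)-F(Y)\|_\infty&\le\frac\ell N\sum_{p,q}|D_{pq}|\lesssim N^{-11/6}\sum_{r=1}^Nr^{-2/3}\lesssim N^{-3/2}.
\end{align*}
These are the other two claims. \qed

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

For large $N$ we have $\|F(X)\|_2\le N^{1/6}\|X\|_2$, so \eqref{eq:negl} applies to $Z=\|F(X)-F(X^{\{e\}})\|_2$. By Lemma \ref{lem:one}, the function $\Phi=F$ thus satisfies the hypothesis of Lemma \ref{lem:max} with $\beta=L^{C_1}N^{-5/6}$, where $C_1>0$ does not depend on $M$. Set $c=C_1+1$ and $K=\lfloor L^{-c}N^{5/3}\rfloor=\lfloor\eps_NN^{5/3}\rfloor$, and let
\[
\Delta=\max_{k\le K}\|F(X)-F(X^{[k]})\|_2 .
\]
For every fixed $M$, Lemma \ref{lem:max} gives $\E\Delta\le(1+\log_2K)/L\to0$.

Let $\eps>0$. By Lemma \ref{lem:edge} we can fix $M$ and $\tau>0$ so that for large $N$, with probability at least $1-\eps$, we have $\xi_2>-M$ and $\xi_1-\xi_2>\tau$. On this event $F(X)$ has top eigenvector $v$ and its two largest eigenvalues differ by more than $\tau$. For $k\le K$, the vector $u=v^{[k]}$ maximizes the quadratic form of $F(X^{[k]})$ on the unit sphere. On that sphere, the forms of $F(X)$ and $F(X^{[k]})$ differ by at most $\Delta$. Hence
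\begin{equation}\label{eq:DK}
\tau\bigl(1-\inr{v,u}^2\bigr)\le\inr{v,F(X)v}-\inr{u,F(X)u}\le2\Delta .
\end{equation}
Since $\min_s\|v-su\|_2^2=2-2|\inr{v,u}|\le2(1-\inr{v,u}^2)$, it follows that
\[
\E\max_{k\le K}\ \min_{s\in\{-1,1\}}\|v-sv^{[k]}\|_2^2\le2\eps+\frac{4\,\E\Delta}\tau .
\]
Letting $N\to\infty$ and then $\eps\to0$ proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:max}}\label{sec:pfmax}

Condition on the order $e_1,\ldots,e_n$. For $0\le k<k'\le n$, the pair $(X^{[k]},X^{[k']})$ has the law of $(X,X^S)$ with $S=S_{k'}\setminus S_k$. Apply the Efron--Stein inequality \cite[Theorem 3.1]{BLM} to each entry of $\Phi$, as a function of $(X_e)_{e\in S}$. This gives
\begin{align*}
\E\|\Phi(X^{[k]})-\Phi(X^{[k']})\|_2^2&=2\,\E\|\Phi-\E_S\Phi\|_2^2\\
&\le\sum_{e\in S}\E\|\Phi(X)-\Phi(X^{\{e\}})\|_2^2\le(k'-k)\beta^2 .
\end{align*}
For an integer $0\le d\le\log_2K$, let $\Delta_d$ be the largest norm of an increment of $k\mapsto\Phi(X^{[k]})$ over a dyadic interval $(j2^d,(j+1)2^d]\subset(0,K]$. There are at most $K2^{-d}$ such intervals, so $\E\Delta_d^2\le K\beta^2$. The binary expansion of $k\le K$ splits $(0,k]$ into dyadic intervals, at most one of each length. The maximum in the lemma is therefore at most $\sum_d\Delta_d$, whose expectation is at most $(1+\log_2K)\sqrt K\beta$. \qed

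\medskip
\noindent\textbf{Remark.}\ \ The proofs give slightly more than was stated. Lemma \ref{lem:max} was proved for each fixed order of the positions, so Theorem \ref{thm:stab} holds for any deterministic order. Also, for any fixed $p$ and $q$ we have $\E|\inr{v_p,v_q^{[k]}}|\to0$ when $k/N^{5/3}\to\infty$: add the condition $\xi_{\max(p,q)}>1-M$ to \eqref{eq:event} and keep the term $(p,q)$ of \eqref{eq:positive}. On the other hand, it is remarked in \cite{BLZ} that the resolvent method yields a sup-norm version of stability as a by-product. That refinement is not part of Theorem \ref{thm:stab} and is not proved here.

\end{document}
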